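\documentclass{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\D}{\mathfrak D}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gb}{\overline G}
\newcommand{\Fb}{\overline F}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}

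\title{Fixed loci in quiver varieties and Noether's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which stable birational types occur as components of fixed loci of covariant quiver automorphism groups on moduli spaces of stable representations. They include the linear quotients by all finite groups of nilpotency class two, so a component in a fine, rational moduli space need not be stably rational. We prove that every component is retract rational when the orbit sums of the dimension vector have squarefree greatest common divisor, and that this fails for every other value of that divisor. As an application, we obtain hyperholomorphic branes that are not stably rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cM=\cM^{\theta-s}_{Q,d}$ be King's moduli space \cite{King} of $\theta$-stable $d$-dimensional representations of a quiver $Q$, over an algebraically closed field $k$ of characteristic zero. By Le Bruyn and Schofield \cite{LS,Sch01}, its stable birational type is that of pairs of $n\times n$ matrices up to conjugation, where $n=\gcd(d)$. We denote this type by $Z_n$. It is retract rational for squarefree $n$ and stably rational for $n\mid420$, while stable rationality in general is a long-standing problem; see \cite{BL,Sal-retract} and the introduction of \cite{Bel}.

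Let $\Si\subset\Aut^+(Q)$ be a group of covariant automorphisms preserving $d$ and $\theta$. Hoskins and Schaffhauser \cite{HS} decompose $\cM^\Si$ into images of moduli spaces of equivariant representations, and observe that the maps from these moduli spaces need not be injective. This leaves open what kind of varieties the images are. For a torus scaling the arrows, the fixed components are again quiver moduli spaces \cite{Weist}. We show that for finite groups this fails even up to stable birational equivalence, and we find the list that replaces the $Z_n$.

\subsection{The stable birational types of the components}

\begin{defn}\label{datum}
An \emph{index datum} $\D=(A;(B_j,\omega_j,m_j)_{j\in J})$ consists of a finite abelian group $A$ and a finite non-empty family of subgroups $B_j\subset A$, classes $\omega_j\in H^2(B_j,k^\times)$ and integers $m_j\geq1$. For a field $F\supset k$, let $\Phi_\D(F)$ be the set of pairs $(\chi,\alpha)\in\Hom(\Gal_F,A)\times\Br(F)$ such that
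\begin{equation}\label{index}
\ind(\alpha_{K_j}-\chi^*\omega_j)\ \text{ divides }\ m_j\qquad\text{for all }j\in J.
\end{equation}
Here $K_j$ is the fixed field of $\chi^{-1}(B_j)$, and $\chi^*\omega_j\in\Br(K_j)$ is the pullback along $\Gal_{K_j}\to B_j$.
\end{defn}

In \S\ref{sec-crossed} we attach to $\D$ an explicit reductive group with component group $A$, whose torsors realise exactly these pairs. We write $Z(\D)$ for the stable birational type of the quotient of a generically free representation of this group.

\begin{thm}\label{thmA}
The type $Z(\D)$ depends only on $A$ and the subfunctor $\Phi_\D$. Moreover:
\begin{enumerate}
\item Every connected component of $\cM^\Si$ has type $Z(\D)$, for an index datum $\D$ that can be read off from any one of its points.
\item Every $Z(\D)$ occurs in this way, with $Q$ a generalised Kronecker quiver.
\item Let $P$ be a finite group of nilpotency class at most two, with a faithful representation $W$. Then $W/P$ is stably birational to a component of $\cM^\Si$, where $\cM$ is a moduli space of stable ordered point configurations in a projective space and $\Si$ permutes the points.
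\end{enumerate}
\end{thm}

The data with $A=\{1\}$ give the types $Z_m$, and the datum $(A;(\{1\},1,1))$ describes abelian crossed products. By (3), the rationality problem for fixed loci also contains the stable form of Noether's problem for all groups of class two.

\subsection{A sharp criterion for rationality}

The relevant invariant is
\[
n_\Si:=\gcd\Big\{\sum_{v\in O}d_v\ :\ O\text{ is a $\Si$-orbit of vertices}\Big\},
\]
which is a multiple of $\gcd(d)$. Let $\alpha_\cM\in\Br(\cM)$ be the class obstructing a universal family.

\begin{thm}\label{thmB}\leavevmode
\begin{enumerate}
\item If $n_\Si$ is squarefree, then every component of $\cM^\Si$ has type $Z_m$ for some $m\mid\gcd(d)$. In particular, it is retract rational, and it is stably rational if $n_\Si\mid210$.
\item If $n\geq1$ is not squarefree, then there are $Q,d,\theta,\Si$, with $Q$ acyclic and $n_\Si=\gcd(d)=n$, and a component $X\subset\cM^\Si$, such that $\alpha_\cM$ restricts to a non-zero unramified class in $\Br(k(X))$. In particular, $X$ is not retract rational.
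\end{enumerate}
\end{thm}

For $n=4$, the ambient space in (2) is rational \cite{For,Sch01}. The phenomenon also occurs in fine moduli spaces and in their hyperk\"ahler analogues.

\begin{cor}\label{corC}
There is a $2$-group permuting the points in a moduli space of stable configurations in $\mathbb P^{11}$ whose fixed locus has a component that is not stably rational. Over $\mathbb C$, the stable locus of the associated Nakajima quiver variety has a fixed component which is a $BBB$-brane and is unirational but not stably rational.
\end{cor}

We do not treat contravariant automorphisms. We also do not decide in general when two different functors $\Phi_\D$ give the same type; for $A=\{1\}$, this includes the rationality problem for $Z_n$.

\subsection{Connections with previous work}

Fixed components are identified with quiver varieties, in various settings, by Weist \cite{Weist}, Henderson and Licata \cite{HL} and Paegelow \cite{Pae}. Brecan and Franzen \cite{BF} treat tori acting on linear GIT quotients, and Demonet \cite{Dem} describes equivariant representations by a new quiver. Our starting point, Proposition \ref{components}, is a geometric form of the decomposition in \cite{HS}. Rationality of Galois twists of these moduli spaces is a different question, studied by Florence and Reichstein \cite{FR} and Iyer \cite{Iyer}; the analogue of $n_\Si$ appears in the latter.

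The unramified classes in \S\ref{sec-obstruction} are those found by Saltman \cite{Sal-Noether} and Bogomolov \cite{Bog} for Noether's problem. Comparing invariant fields by lifting torsors goes back to Saltman \cite{Sal-retract}; see also Merkurjev \cite{Mer}. Proposition \ref{comparison}(2) extends the coprime decomposition of $Z_n$ due to Katsylo \cite{Kat} and Schofield \cite{Sch92}. What is new here is the description of all components by index conditions, the realisation of all index data, and the squarefree criterion.

\subsection{The structure of the paper}

In \S\ref{sec-fixed} we attach a graded algebra to each component, and in \S\ref{sec-crossed} we translate it into an index datum. Theorem \ref{thmA} is proved in \S\ref{sec-real} and Theorem \ref{thmB} in \S\ref{sec-rat}. We treat point configurations and branes in \S\ref{sec-branes}.

\subsection*{Notation}

For a linear algebraic group $C$, we write $Z(C)$ for the stable birational type of $W/C$, where $W$ is a generically free representation. It is independent of $W$ by the no-name lemma, which holds over any field \cite{CTS}. Thus $Z_n=Z(\PGL_n)$. Stably rational varieties are retract rational, retract rationality is a stable birational invariant, and it forces the unramified Brauer group to vanish \cite{CTS}. We write $\Gal_F$ for the absolute Galois group of $F$; all Galois cochains are continuous. For a finite abelian group $A$, we put $\widehat A=\Hom(A,k^\times)$.

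\section{Fixed loci in moduli spaces of quiver representations}\label{sec-fixed}

Let $R$ be the vector space of $d$-dimensional representations of $Q$, and put
\[
\EE=\prod_v\Mat_{d_v}(k),\qquad G=\EE^\times,\qquad \Gb=G/\Delta,
\]
where $\Delta=\Gm$ is the group of scalars. A representation is stable if each non-zero proper subrepresentation $U$ has strictly smaller slope $\sum\theta_v\dim U_v/\sum\dim U_v$. The quotient map $\pi:R^s\to\cM$ from the stable locus is a $\Gb$-torsor. The class $\alpha_\cM$ is its image under the boundary map of $1\to\Delta\to G\to\Gb\to1$.

The group $\Si$ acts on the left on $R$ and $\EE$ by permuting factors. Let $x\in\cM^\Si$, choose a lift $\xi\in R^s$, and choose $u_\si\in G$ with $u_\si\cdot\si(\xi)=\xi$ and $u_1=1$. This is a modifying family in the sense of \cite{HS}: the elements $u_\si\si(u_\tau)u_{\si\tau}^{-1}$ fix $\xi$, so they lie in $\Delta$. Therefore
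\[
\si*\eta=u_\si\cdot\si(\eta),\qquad \si*g=u_\si\si(g)u_\si^{-1}
\]
define compatible actions on the vector space $R$ and on the algebra $\EE$, lifting the action on $\cM$. Let $R_x\subset R$ and $C_x\subset\Gb$ be the fixed loci of the modified actions.

\begin{prop}\label{components}
The connected component $X$ of $\cM^\Si$ containing $x$ is smooth and irreducible, and $R_x\cap R^s\to X$ is a $C_x$-torsor. In particular, $X$ is unirational and has type $Z(C_x)$.
\end{prop}

\begin{proof}
In characteristic zero, the fixed scheme of a finite group acting on a smooth variety is smooth, and its tangent spaces are the invariant subspaces. As $\pi$ is smooth and taking invariants is exact, $R_x\cap R^s\to\cM^\Si$ is smooth. Its image $X(x)$ is thus open and irreducible.

Replacing $\xi$ by $g\cdot\xi$ replaces $R_x$ by $g\cdot R_x$, so $X(x)$ depends only on $x$. For $y\in X(x)$, we may use a lift in $R_x$ and the same family $u$, which gives $X(y)=X(x)$. These open sets therefore partition $\cM^\Si$ and are its connected components. Taking fixed points in the isomorphism $\Gb\times R^s\cong R^s\times_\cM R^s$ proves the torsor property.
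\end{proof}

For a character $a:\Si\to k^\times$, let $\EE_a=\{g\in\EE:\si*g=a(\si)g\text{ for all }\si\}$. The characters for which $\EE_a$ contains a unit form a group $A_x$. We define the graded algebra
\[
E(x):=\bigoplus_{a\in A_x}\EE_a.
\]
Its neutral component $\EE^\Si$ is semisimple, being the invariants of a finite group in a semisimple algebra in characteristic zero. An element of $G$ maps to $C_x$ exactly when it lies in some $\EE_a$. Hence
\begin{equation}\label{Cx}
C_x=\{\text{homogeneous units of }E(x)\}/\Gm.
\end{equation}

\begin{lemma}\label{trace}
Let $O$ be a $\Si$-orbit of vertices and $V_O=\bigoplus_{v\in O}k^{d_v}$. For $a\neq1$, every element of $\EE_a$ has trace zero on $V_O$.
\end{lemma}

\begin{proof}
The trace on $V_O$ is a linear form on $\EE$ that is invariant under the modified action.
\end{proof}

\begin{rmk}\label{cover}
The quotient of $R_x\cap R^s$ by $\EE_1^\times/\Delta$ is the moduli space of regularly stable equivariant representations in \cite{HS}. By \eqref{Cx}, its map to $X$ is an \'etale Galois covering with group $A_x$.
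\end{rmk}

\section{Crossed algebras and index conditions}\label{sec-crossed}

\subsection{The index datum of a crossed algebra}

\begin{defn}
Let $A$ be a finite abelian group. An \emph{$A$-crossed algebra} is a non-zero finite-dimensional $A$-graded $k$-algebra $E$ such that $E_1$ is semisimple and each $E_a$ contains a unit. Let $\Gamma(E)$ be its group of homogeneous units, and put $C(E)=\Gamma(E)/\Gm$.
\end{defn}

A product of $A$-crossed algebras is $A$-crossed, with $(E\times E')_a=E_a\times E'_a$. The following constructions are standard in Clifford theory and in the theory of graded simple algebras \cite{BSZ}.

Conjugation by homogeneous units gives an action of $A$ on the primitive central idempotents of $E_1$. Choose one idempotent $e_j$ from each orbit, let $B_j$ be its stabiliser, and write $e_jE_1=\Mat_{m_j}(k)$. We have $e_jE_ae_j=0$ for $a\notin B_j$. For $b\in B_j$, the Skolem--Noether theorem gives a unit $t_b$ of $e_jEe_j$ of degree $b$ which centralises $e_jE_1$. Hence
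\begin{equation}\label{corner}
e_jEe_j\cong\Mat_{m_j}(k)\otimes k^{\omega_j}[B_j],\qquad t_bt_{b'}=\omega_j(b,b')t_{bb'},
\end{equation}
for a $2$-cocycle $\omega_j$. Since $A$ is abelian, idempotents in the same orbit give isomorphic graded algebras \eqref{corner}. We call $(A;(B_j,\omega_j,m_j)_j)$ the \emph{index datum of $E$}.

\begin{const}\label{model}
Given $(B,\omega,m)$, let $a_1,\dots,a_s$ list a set of representatives of $A/B$, each repeated $m$ times. Grade $\Mat_s(k^\omega[B])$ by giving $t_b$ in position $(i,l)$ the degree $a_iba_l^{-1}$. Every degree contains an invertible monomial matrix. The neutral component is $\Mat_m(k)^{A/B}$, and the index datum is $(A;(B,\omega,m))$. For a general datum $\D$, let $E(\D)$ be the product of these algebras over $j\in J$, and define
\[
Z(\D):=Z\big(C(E(\D))\big).
\]
\end{const}

\subsection{Torsors}

Let $F\supset k$ be a field, $\chi:\Gal_F\to A$ a homomorphism, and $c$ a $2$-cocycle with values in $\Fb^\times$. A \emph{$(\chi,c)$-cochain in $E$} is a family of units $g_s\in E_{\chi(s)}\otimes\Fb$ satisfying
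\[
g_s\,s(g_t)=c_{s,t}\,g_{st}\qquad(s,t\in\Gal_F).
\]
These are exactly the lifts to $\Gamma(E)$ of $1$-cocycles with values in $C(E)$. We call $(\chi,[c])$ the \emph{invariant} of the corresponding torsor. By rescaling the $g_s$, we can replace $c$ by any cohomologous cocycle.

\begin{prop}\label{torsors}
If $E$ has index datum $\D$, then the set of invariants of $C(E)$-torsors over $F$ is $\Phi_\D(F)$.
\end{prop}

\begin{proof}
We use the standard fact that the class of a $2$-cocycle $c'$ over a field $K$ has index dividing $m$ if and only if $h_s\,s(h_t)=c'_{s,t}h_{st}$ for some cochain $h$ with values in $\GL_m(\overline K)$.

Let $g$ be a $(\chi,c)$-cochain. For $s\in\Gal_{K_j}$, the element $g_s$ commutes with $e_j$, and \eqref{corner} gives $e_jg_s=h_s\otimes t_{\chi(s)}$ with $h_s\in\GL_{m_j}(\Fb)$. The cochain $h$ has multiplier $c/\chi^*\omega_j$, which proves \eqref{index}.

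Conversely, suppose that $(\chi,[c])\in\Phi_\D(F)$, with $c$ normalised. Reversing this computation gives a $(\chi,c)$-cochain on $\Gal_{K_j}$ with values in $eEe$, for every idempotent $e$ in the $A$-orbit of $e_j$. We induce it to $\Gal_F$. All the data are defined over a finite Galois extension, so the result will be continuous.

Let $\mathcal G$ be the extension of $\Gal_F$ by $\Fb^\times$ given by $[s]\lambda=s(\lambda)[s]$ and $[s][t]=c_{s,t}[st]$. Let $\mathcal R$ be the skew group ring $(E\otimes\Fb)\rtimes\Gal_F$. A $(\chi,c)$-cochain amounts to a homomorphism $\mathcal G\to\mathcal R^\times$ of the form $\lambda[s]\mapsto\lambda g_ss$, with $g_s$ of degree $\chi(s)$. So we have a homomorphism $\rho_0:\mathcal H\to(e\mathcal Re)^\times$ of this form, where $\mathcal H\subset\mathcal G$ is the preimage of $\Gal_{K_j}$.

Choose representatives $z_i=[s_i]$ of $\mathcal G/\mathcal H$ and units $w_i\in E_{\chi(s_i)}$, and put $\gamma_i=w_is_i$. The idempotents $\gamma_ie\gamma_i^{-1}$ are pairwise orthogonal and form the orbit of $e$ under $\chi(\Gal_F)$. Let $\varepsilon$ be their sum. For $z\in\mathcal G$, define $z(i)$ by $zz_i\in z_{z(i)}\mathcal H$, and set
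\[
\rho(z)=\sum_i\gamma_{z(i)}\,\rho_0\big(z_{z(i)}^{-1}zz_i\big)\,\gamma_i^{-1}.
\]
This map is multiplicative, because $e\gamma_l^{-1}\gamma_ie=\delta_{il}e$. It sends $\lambda\in\Fb^\times$ to $\lambda\varepsilon$, and it sends $[s]$ into $(\varepsilon E_{\chi(s)}\otimes\Fb)s$. Summing these maps over all $\chi(\Gal_F)$-orbits of primitive central idempotents of $E_1$ gives a $(\chi,c)$-cochain in $E$.
\end{proof}

\subsection{Comparison of invariant fields}

\begin{lemma}\label{lifting}
Let $1\to H\to C'\to C\to1$ be an exact sequence of linear algebraic groups. Suppose that $H=D^\times$ for a finite-dimensional algebra $D$, and that conjugation on $H$ comes from an action of $C'$ on the algebra $D$. If every $C$-torsor over every field containing $k$ lifts to $C'$, then $Z(C')=Z(C)$.
\end{lemma}

\begin{proof}
Take generically free representations $U$ of $C$ and $W$ of $C'$, and dense invariant open subsets $U^\circ$ and $W^\circ$ that are torsors over their quotients. Let $F=k(U^\circ/C)$, let $P$ be the generic $C$-torsor over $F$, and let $P'$ be a lift to $C'$. The generic fibre of
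\[
(U^\circ\times W^\circ)/C'\longrightarrow U^\circ/C
\]
is the twist of $W^\circ/H$ by $P$. This equals ${}^{P'}W^\circ/\,{}^{P'}H$, where the superscript denotes twisting by $P'$.

By Galois descent, ${}^{P'}H$ is the unit group of the $F$-algebra ${}^{P'}D$, and ${}^{P'}W$ is a generically free linear representation of it. The regular representation ${}^{P'}D$ is also generically free, and it has a dense orbit. The no-name lemma over $F$ now shows that the generic fibre is stably rational over $F$.
\end{proof}

For a prime $p$, let $\D_p$ be the datum obtained from $\D$ by taking the $p$-primary parts of $A$, $B_j$ and $m_j$, and restricting the $\omega_j$.

\begin{prop}\label{comparison}\leavevmode
\begin{enumerate}
\item If $A$-crossed algebras $E$ and $E'$ have data $\D$ and $\D'$ with $\Phi_\D=\Phi_{\D'}$, then $Z(C(E))=Z(C(E'))$. In particular, $Z(C(E))=Z(\D)$.
\item Let $\mathcal P$ be a finite non-empty set of primes containing those that divide $N=|A|\prod_jm_j$. Then $Z(\D)=\prod_{p\in\mathcal P}Z(\D_p)$.
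\end{enumerate}
\end{prop}

\begin{proof}
(1) The projection $C(E\times E')\to C(E)$ is surjective with kernel $(E'_1)^\times$. Given a $(\chi,c)$-cochain $g$ in $E$, Proposition \ref{torsors} provides a $(\chi,c)$-cochain $g'$ in $E'$, and $(g,g')$ lifts the torsor defined by $g$. Lemma \ref{lifting} gives $Z(C(E\times E'))=Z(C(E))$. The same holds with $E$ and $E'$ exchanged.

(2) If $(\chi,\alpha)\in\Phi_\D(F)$, then $m_j|B_j|$ kills $\alpha_{K_j}$, so $N\alpha=0$ by corestriction. Similarly, the Brauer classes occurring in $\Phi_{\D_p}$ are killed by the $p$-part of $N$. The field $K_j$ has degree prime to $p$ over the corresponding field for $\D_p$ and $\chi_p$, and such an extension preserves the index of a $p$-primary class. Thus primary decomposition gives a bijection
\begin{equation}\label{primary}
\Phi_\D(F)\cong\prod_{p\in\mathcal P}\Phi_{\D_p}(F).
\end{equation}

Choose integers $\epsilon_p$ with $\sum_p\epsilon_p=1$ that act on $\ZZ/N$ as the projections to its primary components. Put $E=E(\D)$ and $E^{(p)}=E(\D_p)$, and define
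\[
\widetilde C=\frac{\{(g,(g_p))\in\Gamma(E)\times\prod_p\Gamma(E^{(p)})\ :\ \deg g=(\deg g_p)_p\}}{\{(\lambda,(\lambda^{\epsilon_p})_p)\ :\ \lambda\in\Gm\}}.
\]
The surjection $\widetilde C\to C(E)$ has kernel $\prod_p(E^{(p)}_1)^\times$. An element of the kernel of the surjection $\widetilde C\to\prod_pC(E^{(p)})$ has a unique representative $(h,(\mu_p))$ with $h\in E_1^\times$, $\mu_p\in\Gm$ and $\prod\mu_p=1$. So the second kernel is the unit group of $E_1\times k^{|\mathcal P|-1}$. In both cases, conjugation acts by algebra automorphisms.

A $(\chi,c)$-cochain in $E$, together with a $(\chi_p,c^{\epsilon_p})$-cochain in each $E^{(p)}$, defines a $\widetilde C$-torsor. By \eqref{primary} and Proposition \ref{torsors}, a torsor under either quotient of $\widetilde C$ can be completed to such a family, after rescaling. Hence Lemma \ref{lifting} applies to both surjections.
\end{proof}

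\section{Realising index data by quiver automorphisms}\label{sec-real}

Let $\rho:\Si\to\GL(V)$ be a representation of a finite group. For a character $a$ of $\Si$, let $\End(V)_a$ be the $a$-eigenspace for conjugation. Let $A(V)$ be the group of characters for which this space contains a unit; equivalently, $V\otimes a\cong V$. We obtain a crossed algebra $E(V)=\bigoplus_{a\in A(V)}\End(V)_a$. Comparing traces gives
\begin{equation}\label{twist}
a(\si)=1\quad\text{whenever }a\in A(V)\text{ and }\operatorname{tr}\rho(\si)\neq0.
\end{equation}

\subsection{Two constructions of fixed points}

\begin{const}[Chains]\label{chain}
Let $(V_j,\rho_j)$, for $1\leq j\leq r$ with $r\geq2$, be representations of $\Si$ on $k^n$. Let $Q$ have vertices $1,\dots,r$, with arrows $j\to j+1$ indexed by $\Si\times\{0,1,2\}$. The group $\Si$ fixes the vertices and translates the arrows on the left. Take $d_j=n$ and $\theta_j=-j$. Choose matrices $y_0=1,y_1,y_2$ generating $\Mat_n(k)$, and put
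\[
\xi_{j,\tau,i}=\rho_{j+1}(\tau)\,y_i\,\rho_j(\tau)^{-1}.
\]
Any subrepresentation satisfies $U_1\subset\dots\subset U_r$. As $\theta_j$ is strictly decreasing, a non-zero subrepresentation has slope at most that of $\xi$, with equality only if all the $U_j$ coincide. In that case they are preserved by $y_1$ and $y_2$, so they equal $k^n$. Thus $\xi$ is stable. Its class $x$ is fixed, with $u_\si=(\rho_j(\si))_j$, and
\[
A_x=\bigcap_jA(V_j),\qquad E(x)_a=\prod_j\End(V_j)_a.
\]
\end{const}

\begin{const}[Point configurations]\label{star}
Let $(V,\rho)$ have dimension $N\geq2$. Let $Q$ be the subspace quiver with one sink and with sources indexed by $\Si\times\{0,\dots,N\}$. The sink has dimension $N$ and weight $0$, and each source has dimension $1$ and weight $1$. Then $\cM$ is the moduli space of stable configurations of $\ell=|\Si|(N+1)$ ordered points in $\mathbb P^{N-1}$. Stability means that each subspace $0\neq U\subsetneq V$ contains fewer than $\ell\dim U/N$ of the points. This moduli space is fine and rational.

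Choose vectors $y_0,\dots,y_N$, any $N$ of which are independent, and put $\xi_{\tau,i}=\rho(\tau)y_i$. A proper subspace $U$ contains at most $|\Si|\dim U$ of these vectors, so $\xi$ is stable. Its class $x$ is fixed, with $u_\si$ equal to $\rho(\si)$ at the sink and to $1$ at the sources. Each character of $\Si$ occurs once in the algebra of functions on $\Si$, and its eigenspace is spanned by a character. Hence
\[
A_x=A(V),\qquad E(x)\cong E(V)\times k[A(V)]^{N+1}.
\]
\end{const}

\subsection{Proof of Theorem \ref{thmA}}

\begin{lemma}\label{realise}
For every index datum $\D$ with group $A$, there is a representation $V$ of a finite group such that $A(V)\cong A$ and $E(V)\cong E(\D)$ as graded algebras.
\end{lemma}

\begin{proof}
Write $E=E(\D)$ and $e=2|A|$, and represent the $\omega_j$ by normalised cocycles with values in $\mu_e$. Let $\Lambda\subset E^\times$ consist of the elements whose components in Construction \ref{model} are monomial matrices with non-zero entries in $\bigcup_b\mu_et_b$. This is a finite group. It spans $E$, as one sees by subtracting two elements that differ in a single entry. The group $\widehat A$ acts on $E$ by $\varphi(y)=\varphi(a)y$ for $y\in E_a$, and it preserves $\Lambda$.

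Let $V=E^{\oplus3}$. Let $\Si_0\subset\GL(V)$ be generated by the transpositions of the summands and by right multiplications by $\Lambda$ on a single summand. It is finite and is normalised by the diagonal action of $\widehat A$. Put $\Si=\Si_0\widehat A$.

A transposition has trace $\dim E$. Each of the other generators of $\Si_0$ has trace equal to $2\dim E$ plus a sum of $\dim E$ roots of unity, which is non-zero. By \eqref{twist}, every character in $A(V)$ is trivial on $\Si_0$. Thus $E(V)$ lies in the commutant of $\Si_0$.

The span of $\Si_0$ contains the three coordinate projections, so it is the algebra $\Mat_3(E^{\mathrm{op}})$ of all endomorphisms of the left $E$-module $V$. Its commutant is $E$, acting by left multiplication. On this copy of $E$, conjugation by $\widehat A$ is the given action, whose eigenspaces are the $E_a$. Each of them contains a unit, so $E(V)=E$.
\end{proof}

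\begin{lemma}\label{classtwo}
Let $P$ be a finite central extension of $A$ by a group $P_0\subset\Gm^s$, and let $(\omega_1,\dots,\omega_s)$ be the image of its class in $H^2(A,k^\times)^s$. Then $Z(P)=Z(\D)$ for
\[
\D=\big(A;\,(A,1,1),(A,\omega_1,1),\dots,(A,\omega_s,1)\big).
\]
\end{lemma}

\begin{proof}
We have $E(\D)=k[A]\times\prod_jk^{\omega_j}[A]$. So $C=C(E(\D))$ is the central extension of $A$ by $\Gm^s$ with class $(\omega_j)$, namely $(P\times\Gm^s)/P_0$. For a generically free representation $W$ of $C$, the map $W/P\dashrightarrow W/C$ is generically a torsor under the split torus $\Gm^s/P_0$. It is generically trivial by Hilbert's Theorem 90.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The first assertion is Proposition \ref{comparison}(1). Together with Proposition \ref{components} and \eqref{Cx}, that proposition also gives (1), where $\D$ is the index datum of $E(x)$.

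For (2), take $V$ as in Lemma \ref{realise} and apply Construction \ref{chain} with $r=2$ and $V_1=V_2=V$. Then $E(x)\cong E(\D)\times E(\D)$, which imposes the same index conditions as $\D$.

For (3), let $P_0$ be the centre of $P$, and take $\D$ as in Lemma \ref{classtwo}. Apply Construction \ref{star} to the representation given by Lemma \ref{realise}. The additional factors $k[A]$ contribute the triple $(A,1,1)$, which is already part of $\D$.
\end{proof}

\section{Rationality of the components}\label{sec-rat}

We use the standard identification of $H^2(B,k^\times)$, for $B$ finite abelian, with the group of alternating bicharacters of $B$. It sends $\omega$ to the commutator pairing of the elements $t_b$.

\subsection{The squarefree case}

\begin{prop}\label{local}
Let $\D$ be the index datum of $E(x)$, and let $p$ be a prime with $p^2\nmid n_\Si$. Then either $Z(\D_p)$ is stably rational, or $Z(\D_p)=Z_p$ and $p\mid\gcd(d)$.
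\end{prop}

\begin{proof}
Choose an orbit $O$ with $p^2\nmid\dim V_O$. By \eqref{corner}, we can write $e_jV_O=k^{m_j}\otimes U_j$ for a $k^{\omega_j}[B_j]$-module $U_j$. Then
\[
\dim V_O=\sum_j[A:B_j]\,m_j\dim U_j,
\]
so one of the summands, say the one with $j=1$, is not divisible by $p^2$.

By Lemma \ref{trace}, the element $t_b$ has trace zero on $U_1$ for $b\neq1$. If $\omega_1$ is trivial on a subgroup $I\subset B_1$, then after rescaling the $t_b$, the module $U_1$ is a representation of $I$ whose character vanishes away from the identity. It is therefore a multiple of the regular representation. We conclude that
\begin{equation}\label{divisibility}
p^2\nmid[A:B_1]\cdot m_1\cdot|I|\quad\text{whenever }\omega_1|_I=1.
\end{equation}

For the rest of the proof, we replace $\D$ by $\D_p$. If $B_1$ is trivial, then \eqref{divisibility} gives $|A|m_1\leq p$. Otherwise, $B_1$ has a subgroup $I$ of order $p$, on which $\omega_1$ is trivial, so $B_1=A$ and $m_1=1$. Moreover, $A$ then has no isotropic subgroup of order $p^2$. So it has exponent $p$ and rank at most two, and in rank two $\omega_1\neq1$. This leaves three cases, and in each we apply Proposition \ref{comparison}(1).

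\emph{Case 1: $A=\{1\}$ and $m_1\mid p$.} The conditions say that $\ind\alpha$ divides $m=\gcd_j(m_j)\in\{1,p\}$, so the type is $Z_m$. If $m=p$, then every simple $\EE_1$-module has dimension divisible by $p$. Each $k^{d_v}$ is an $\EE_1$-module, so $p\mid\gcd(d)$.

\emph{Case 2: $A\cong\ZZ/p$ and $m_1=1$.} All the $\omega_j$ are trivial. The first condition implies that $\alpha$ is split by the fixed field of $\ker\chi$, and so $\ind\alpha\mid p$. Every other condition then holds automatically, unless $B_j=A$ and $m_j=1$, when it says that $\alpha=0$. Hence $\Phi_\D$ is defined by the single triple $(A,1,1)$ or by the single triple $(\{1\},1,1)$.

The first triple gives the group $C=A$, and linear quotients by finite abelian groups are rational by Fischer's theorem. The second gives the subgroup $C\subset\PGL_p$ generated by the diagonal torus $T$ and a cyclic permutation matrix. It acts generically freely, by conjugation, on pairs consisting of a diagonal matrix $(x_i)$ and a matrix $(y_i)$ supported in the positions $(i,i+1)$ for $i\in\ZZ/p$. The field of $T$-invariants is $k(x_1,\dots,x_p,y_1\cdots y_p)$, and $C/T$ acts linearly on these generators. So Fischer's theorem applies again.

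\emph{Case 3: $A=B_1\cong(\ZZ/p)^2$, $\omega_1\neq1$ and $m_1=1$.} The first condition says that $\alpha=\chi^*\omega_1$. It implies every condition with $B_j\neq A$, since such a $B_j$ is cyclic and $H^2(B_j,k^\times)=1$. The group $H^2(A,k^\times)\cong\ZZ/p$ is generated by $\omega_1$, and its elements pull back to symbols, of index dividing $p$. So a condition with $B_j=A$ holds automatically unless $m_j=1$ and $\omega_j\neq\omega_1$, when it says that $\chi^*\omega_1=0$.

Hence $\Phi_\D$ is defined either by $(A,\omega_1,1)$ alone, or by this triple together with $(A,1,1)$. In the first situation, $C=A$. In the second, Lemma \ref{classtwo} gives the type $Z(P)$ for a group $P$ of order $p^3$. This is stably rational by the theorem of Chu and Kang \cite{CK} that Noether's problem over $k$ has a positive answer for $p$-groups of order at most $p^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
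By Propositions \ref{comparison} and \ref{local}, each component has type $\prod_{p\mid m}Z_p$ for a squarefree divisor $m$ of $\gcd(d)$. This is $Z_m$, by Proposition \ref{comparison}(2) with $A=\{1\}$. Each $Z_p$ is retract rational \cite{Sal-retract}, and it is stably rational for $p\leq7$ (see \cite{BL}). Both properties pass to products.
\end{proof}

\subsection{Unramified Brauer classes}\label{sec-obstruction}

From now on, $A=(\ZZ/p)^4$. Fixing a primitive $p$-th root of unity $\zeta$, we write $H^2(A,k^\times)$ additively, as the space of alternating forms
\[
\omega=\sum_{i<l}c_{il}x_{il},\qquad x_{il}(a,b)=a_ib_l-a_lb_i.
\]
Such a form is non-degenerate if its Pfaffian $c_{12}c_{34}-c_{13}c_{24}+c_{14}c_{23}$ is non-zero. On each pair $(a,b)$, we have the Pl\"ucker relation
\begin{equation}\label{plucker}
x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}=0.
\end{equation}
The next lemma is the criterion of Saltman and Bogomolov, in the form that we need.

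\begin{lemma}\label{brauer}
Suppose that $A_x\cong A$ and $E(x)\cong\prod_jk^{\omega_j}[A]$. Let $S$ be the span of the differences $\omega_j-\omega_l$, and let $(\chi,\alpha)$ be the invariant of the $C_x$-torsor of Proposition \ref{components} over $F=k(X)$. Then $\alpha=\chi^*\omega_j$ for every $j$, and the following hold for any form $\omega$.
\begin{enumerate}
\item If $\omega$ vanishes on every pair on which all of $S$ vanishes, then $\chi^*\omega$ is unramified.
\item If $\omega\notin S$, then $\chi^*\omega\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equalities $\alpha=\chi^*\omega_j$ are the index conditions. In particular, $\chi^*$ kills $S$.

(1) By Kummer theory, $\chi$ is given by $f_1,\dots,f_4\in F^\times$, and up to a fixed sign $\chi^*\omega=\sum c_{il}(f_i,f_l)_\zeta$. Consider a discrete valuation of $F/k$ with uniformiser $\varpi$ and residue field $\kappa$, and write $f_i=\varpi^{a_i}w_i$ with $w_i$ a unit. The exponents define $a\in A$, and the residues of the $w_i$ define $\psi:\Gal_\kappa\to A$. By the formula for the tame symbol, the residue of $\chi^*\omega$ is the character $s\mapsto\pm\omega(a,\psi(s))$. This vanishes for all forms in $S$, so it vanishes for $\omega$ by hypothesis.

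(2) Let $C_\omega$ be the central extension of $C_x$ by $\Gm$ obtained by pulling back $\omega$. If $\chi^*\omega=0$, then the generic torsor lifts to $C_\omega$. Spreading out gives a $C_\omega$-linearised line bundle on a dense invariant open subset of $R_x$, on which $\Gm$ has weight one. Extend it to an equivariant coherent sheaf of weight one on $R_x$ and take the double dual, which is a line bundle since $R_x$ is smooth. Its fibre at $0$ is a character $\nu$ of $C_\omega$ restricting to the identity on $\Gm$.

The group $C_\omega$ is a central extension of $A$ by $T\times\Gm$, where $T=(\prod_j\Gm)/\Gm$. On $T$, we have $\nu((\lambda_j))=\prod\lambda_j^{n_j}$ with $\sum n_j=0$. The commutator of lifts of $a,b\in A$ is $\big((\zeta^{\omega_j(a,b)})_j,\zeta^{\omega(a,b)}\big)$, and $\nu$ kills it. Hence $\omega=-\sum n_j\omega_j\in S$.
\end{proof}

\begin{const}\label{heisenberg}
Let $\omega_1,\dots,\omega_r$ be non-degenerate. Then $k^{\omega_j}[A]\cong\End(U_j)$ with $\dim U_j=p^2$, and $\widehat A$ acts on this algebra by inner automorphisms. Let $H$ be the group of tuples $(\varphi,(h_j))\in\widehat A\times\prod_j\mathrm{SL}(U_j)$ such that each $h_j$ induces $\varphi$. It is a central extension of $\widehat A$ by $(\mu_{p^2})^r$. As a representation of $H$, the space $U_j$ satisfies $A(U_j)=A$ and $E(U_j)=k^{\omega_j}[A]$.
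\end{const}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Write $n=p^2m$, and consider the forms
\begin{align*}
\omega_1&=x_{12}+x_{13}+x_{24},&\omega_4&=x_{12}+x_{13}+x_{14}+x_{23},\\
\omega_2&=\omega_1+x_{14},&\omega_5&=x_{12}+x_{14}+x_{23}+x_{24},\\
\omega_3&=\omega_1+x_{23},&\omega_6&=x_{13}+x_{24}+x_{34}.
\end{align*}
Their Pfaffians are $\pm1$, so Construction \ref{heisenberg} applies.

Choose an irreducible $m$-dimensional representation $U'$ of a finite group $H'$ with $A(U')=\{1\}$. For $m=1$, take the trivial group. For $m=2$, take the binary icosahedral group, which is perfect. For $m\geq3$, take the standard representation of the symmetric group $S_{m+1}$, in which transpositions have trace $m-2\neq0$. By Schur's lemma, $\End(U')_a$ is $k$ for $a=1$ and is zero otherwise.

Apply Construction \ref{chain} to $\Si=H\times H'$ and $V_j=U_j\otimes U'$. Then $n_\Si=\gcd(d)=n$ and $E(x)\cong\prod_{j=1}^6k^{\omega_j}[A]$, with
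\[
S=\langle x_{13},\,x_{14},\,x_{23},\,x_{24},\,x_{12}-x_{34}\rangle.
\]
If $S$ vanishes on $(a,b)$, then \eqref{plucker} gives $x_{12}(a,b)^2=0$, so every alternating form vanishes on $(a,b)$. Also $\omega_1\notin S$. By Lemma \ref{brauer}, the class $\alpha=\chi^*\omega_1$ is non-zero and unramified. It is the restriction of $\alpha_\cM$, because the $C_x$-torsor over $X$ is a reduction of $\pi$ and $\Gamma(E(x))$ is the preimage of $C_x$ in $G$.
\end{proof}

\begin{rmk}
In these examples, $\EE_1^\times/\Delta$ is a torus. So the moduli space of equivariant representations in Remark \ref{cover} is rational, and $X$ is its quotient by a free action of $(\ZZ/p)^4$. The loss of rationality comes entirely from the non-injectivity observed in \cite{HS}.
\end{rmk}

\section{Point configurations and branes}\label{sec-branes}

Let $\mu$ be the moment map for the doubled quiver of $Q$, and let $\cN=\mu^{-1}(0)^{\theta-s}/G$ be the stable locus of the Nakajima quiver variety. It is smooth, and $\Si$ acts on it by $\si(a^*)=\si(a)^*$. Over $\mathbb C$, it is a hyperk\"ahler manifold, which need not be complete. The group $\Si$ preserves the flat hyperk\"ahler structure on $T^*R$ and the relevant level set of the moment maps. So, as in \cite[\S4]{HS}, the components of $\cN^\Si$ are holomorphic for all three complex structures; that is, they are $BBB$-branes.

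\begin{prop}\label{brane}
For each component $X$ of $\cM^\Si$, there is a component of $\cN^\Si$ birational to $X\times\mathbb A^{\dim X}$. In particular, over $\mathbb C$, every type $Z(\D)$ is that of a $BBB$-brane.
\end{prop}

\begin{proof}
The points of $\cN$ whose underlying representation of $Q$ is stable form an invariant open subset isomorphic to $T^*\cM$, on which $\Si$ acts by the cotangent lift. For $x\in X$, we have $(T^*_x\cM)^\Si\cong T_x^*X$. Thus $T^*X$ is an irreducible open subset of the smooth scheme $\cN^\Si$, and its closure is a component. The last assertion follows from Theorem \ref{thmA}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Take $p=2$, and apply Construction \ref{heisenberg} to the non-degenerate forms
\[
\omega_1=x_{14}+x_{23},\qquad\omega_2=\omega_1+x_{12},\qquad\omega_3=\omega_1+x_{13}.
\]
Let $\Si=H$, which has order $2^{10}$, and let $V=U_1\oplus U_2\oplus U_3$, which has dimension $12$.

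The central subgroup $(\mu_4)^3$ acts on $U_j$ through the $j$-th projection $z_j$. Multiplication by a character $a\in A(V)$ must permute $z_1,z_2,z_3$. If $az_1=z_j$ with $j\neq1$, then $az_j=z_j^2z_1^{-1}$, which is not one of them. So $a$ is trivial on $(\mu_4)^3$, and $\End(V)_a$ is block diagonal. It follows that $A(V)=A$ and $E(V)=\prod_jk^{\omega_j}[A]$.

Construction \ref{star} gives a stable configuration in $\mathbb P^{11}$ with $E(x)\cong E(V)\times k[A]^{13}$. The factors $k[A]$ contribute the zero form, so
\[
S=\langle x_{12},\,x_{13},\,x_{14}+x_{23}\rangle.
\]
If $S$ vanishes on $(a,b)$, then \eqref{plucker} gives $x_{14}(a,b)^2=0$. Since $x_{14}\notin S$, Lemma \ref{brauer} shows that $\chi^*x_{14}$ is a non-zero unramified Brauer class of $k(X)$. Hence $X$ is not stably rational. It is unirational by Proposition \ref{components}, and Proposition \ref{brane} gives the brane.
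\end{proof}

\begin{rmk}
The Brauer group does not detect all irrational components. For odd $p$, Peyre \cite{Pey} constructs a group of order $p^{12}$ and class two whose complex invariant field has trivial unramified Brauer group but non-trivial unramified cohomology in degree three. By Theorem \ref{thmA}(3) and Proposition \ref{brane}, the same occurs for fixed components in spaces of point configurations and for $BBB$-branes.
\end{rmk}

\end{document}
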